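\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Fac}{\operatorname{Fac}}
\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\add}{\operatorname{add}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\dimv}{\operatorname{\underline{dim}}}
\renewcommand{\mod}{\operatorname{mod}}
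\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mh}{\mathcal H}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}

\begin{document}

\title{On support $\tau$-tilting graphs of tame algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tame algebras; Support $\tau$-tilting modules; $g$-vector fans}

\begin{abstract}
Let $A$ be a connected finite-dimensional algebra of tame representation type over an algebraically closed field. We show that the support $\tau$-tilting graph of $A$ either is connected or has exactly two components, which contain $A$ and $0$ and are separated by a hyperplane in the real Grothendieck group. This proves, for all tame algebras, a conjecture that Fu, Geng, Liu and Zhou verified for gentle algebras and that fails for wild algebras. The proof rests on explicit equations for the purely non-rigid region of a tame algebra. These also give Demonet's lattice point conjecture in the tame case.
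\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{Background}

Let $A$ be a finite-dimensional algebra over an algebraically closed field $k$. Adachi, Iyama and Reiten \cite{AIR} showed that each indecomposable summand of a basic support $\tau$-tilting pair of $A$ can be exchanged in exactly one way. These exchanges are the edges of the \emph{support $\tau$-tilting graph} $\mh(A)$. The graph has two distinguished vertices, the modules $A$ and $0$, and it need not be connected \cite{DIJ,T}. The following statement is recorded in \cite[Conjecture 1.1]{FGLZ}.

\begin{conjecture}\label{c:main}
If $A$ is connected and the vertices $A$ and $0$ belong to the same component of $\mh(A)$, then $\mh(A)$ is connected.
\end{conjecture}

Fu, Geng, Liu and Zhou \cite{FGLZ} proved that $\mh(A)$ is connected when $A$ is gentle, and He, Zhou and Zhu \cite{HZZ} extended this to skew-gentle algebras. For connected special biserial algebras, Asai \cite[Corollary 6.6]{As2} showed that every component contains $A$ or $0$. Recently He and Le \cite{HL} determined the components for surface rigid algebras. These results rely on a description of modules by strings or by curves on a surface. On the other hand, an algebra with two simple modules can have any finite number of components \cite{AHIKM}, and Conjecture \ref{c:main} does not hold for all wild algebras (Example \ref{e:wild}).

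In this paper we prove the conjecture for every algebra that is not wild. No classification of modules is used.

\subsection{Main results}

All algebras are basic and finite-dimensional over $k$, and modules are finitely generated right modules. The word \emph{tame} includes the representation-finite case. We write $n=|A|$ for the number of simple modules, and $S_i$, $P_i$, $I_i$ for the simple, indecomposable projective and indecomposable injective modules. A $\tau$-rigid pair $U$ has a $g$-vector $g(U)\in\Z^n$, and the $g$-vectors of its indecomposable summands span a cone $\sigma(U)\subseteq\R^n$.

\begin{theorem}\label{t:1}
Let $A$ be a connected tame algebra. Then one of the following holds.
\begin{enumerate}
\item The graph $\mh(A)$ is connected.
\item The graph $\mh(A)$ has exactly two components, one containing $A$ and the other containing $0$. There is $w\in\Z_{>0}^n$ such that they consist of the pairs $T$ with $w\cdot\sigma(T)\geq0$ and with $w\cdot\sigma(T)\leq0$, respectively.
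\end{enumerate}
In particular, Conjecture \ref{c:main} holds for all tame algebras.
\end{theorem}

Both cases occur. We do not classify the algebras in case (2) by quivers with relations, but the hyperplane is a strong constraint and leads to simple criteria.

For a basic $\tau$-rigid pair $U$, the \emph{face} $\F_U$ is the full subgraph of $\mh(A)$ on the pairs having $U$ as a summand. Following \cite{FGLZ}, $A$ has the \emph{reachable-in-face} property if any two vertices of a face that are joined in $\mh(A)$ are joined in that face. Let $C_A$ be the Cartan matrix, with columns $\dimv P_i$.

\begin{corollary}\label{c:criteria}
Let $A$ be a connected tame algebra.
\begin{enumerate}
\item[(a)] If $C_A$ has a zero entry, then $\mh(A)$ is connected. In particular, $\mh(A)$ is connected if the quiver of $A$ has no oriented cycle.
\item[(b)] Suppose that the second syzygies $\Omega^2M$ of the indecomposable $\tau$-rigid modules $M$ have bounded dimension. Then $\mh(A)$ and all its faces are connected.
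\item[(c)] Suppose that $A$ is weakly symmetric. Then $\F_U$ is connected for all $U\neq0$, and $\mh(A)$ is disconnected if and only if $n\geq2$ and $\rank C_A=1$.
\end{enumerate}
\end{corollary}

Gentle algebras satisfy the hypothesis of (b), so we recover both the connectedness and the reachable-in-face property proved in \cite{FGLZ} (Remark \ref{r:gentle}). The criterion in (c) is the one found in \cite[Theorem A]{HL} for surface rigid algebras. The reachable-in-face property for arbitrary algebras is left open in \cite{FGLZ}. We show that it fails for a string algebra with three simple modules (Example \ref{e:face}).

Our main tool concerns the \emph{purely non-rigid region} $R_0\subseteq\R^n$ of Asai and Iyama (see \cite{As2} and Definition \ref{d:R0}). Informally, it consists of the real $g$-vectors without a rigid summand. For $\theta\in\R^n$ and a module $Y$, put $\theta(Y)=\theta\cdot\dimv Y$.

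\begin{theorem}\label{t:2}
Let $A$ be tame. Then $\theta\in R_0$ if and only if
\[
\max_{Y\subseteq I_i}\theta(Y)=\max_{P_i\twoheadrightarrow Y}\bigl(-\theta(Y)\bigr)\qquad\text{for } i=1,\dots,n.
\]
Hence $R_0$ is a finite union of rational polyhedral cones. If $A$ is $\tau$-tilting infinite, then some point of $\Z^n$ lies in no cone $\sigma(U)$.
\end{theorem}

The region $R_0$ was computed for special biserial algebras in \cite{As2}, and for tame weakly symmetric algebras under a boundedness hypothesis in \cite{HL}. The last assertion of Theorem \ref{t:2} is the tame case of Demonet's lattice point conjecture (see \cite[Conjecture 5.3]{As3}).

The equations say that a generic object $X$ with $g$-vector $\theta$ has the same dimension vector as $\tau X$. Their model is Crawley-Boevey's theorem \cite{CB} that, over a tame algebra, almost all indecomposable modules of each dimension satisfy $\tau X\cong X$. That theorem does not reach the irrational points of $R_0$, which can only be approximated by modules of unbounded dimension. We handle them by two parameter counts. A resulting skew-symmetry then controls the induction by $\tau$-tilting reduction, a strategy that we take from \cite{FGLZ}.

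In Section \ref{s:fans} we collect the facts on tame algebras and $g$-vectors that we need. Theorem \ref{t:2} is proved in Section \ref{s:invariance}. Section \ref{s:proofs} contains the proofs of Theorem \ref{t:1} and Corollary \ref{c:criteria}, followed by the examples. Appendix \ref{s:reduction} deals with reduction.

\section{Tame algebras and their $g$-vector fans}\label{s:fans}

We write $\hom(X,Y)=\dim_k\Hom_A(X,Y)$. The norm $\|\cdot\|$ on $\R^n$ is the $\ell^1$-norm, and $\one=(1,\dots,1)$.

\subsection{Tame algebras}

The algebra $A$ is \emph{tame} if, in each dimension, all but finitely many indecomposable modules occur in finitely many one-parameter families. By Drozd's theorem (see \cite{CB}), this holds if and only if $A$ is not wild. We use tameness through the following standard count (cf.\ \cite{G}).

\begin{lemma}\label{l:count}
Let $A$ be tame, $X$ a module and $Z$ an irreducible variety. Let $(K_z)_{z\in Z}$ be submodules of $X$ such that $z\mapsto K_z$ is a morphism to a Grassmannian on a dense open subset of $Z$. Suppose that for every module $Y$ the set $\{z\mid X/K_z\cong Y\}$ has dimension at most $f$. Then $\dim Z\leq f+\dim X$.
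\end{lemma}

\begin{proof}
After shrinking $Z$, the $K_z$ have a common vector space complement. The quotients $X/K_z$ then define a morphism from $Z$ to the variety of $d$-dimensional modules, for some $d\leq\dim X$. A $d$-dimensional module has at most $d$ indecomposable summands. So there is a family of $d$-dimensional modules, parametrized by a possibly reducible variety $Z'$ with $\dim Z'\leq d$, that contains every isomorphism class. The pairs $(z,z')$ giving isomorphic modules form a constructible set. It maps onto $Z$, and its fibres over $Z'$ have dimension at most $f$.
\end{proof}

\subsection{$g$-vectors}

Let $U=(M,P)$ be a $\tau$-rigid pair, that is, $P$ is projective and $\Hom(M,\tau M)=0=\Hom(P,M)$. Let $P^1\to P^0$ be a minimal projective presentation of $M$, and let $\nu$ be the Nakayama functor. Put
\[
g(U)=[P^0]-[P^1]-[P],\qquad U^+=M,\qquad U^-=\tau M\oplus\nu P,
\]
where the $[P_i]$ form the standard basis of $\R^n$. We use the following facts from \cite{AIR,AS,DIJ}.

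\begin{itemize}
\item For every module $X$,
\begin{equation}\label{e:AR}
g(U)(X)=\hom(U^+,X)-\hom(X,U^-).
\end{equation}
\item The sum $U\oplus V$ is a $\tau$-rigid pair if and only if $\Hom(U^+,V^-)=0=\Hom(V^+,U^-)$. We then call $U$ and $V$ \emph{compatible}.
\item The category $\Fac U^+$ is a torsion class and $\Sub U^-$ is a torsion-free class.
\item The vector $g(U)$ determines $U$. The cones $\sigma(U)$ form a nonsingular fan whose maximal cones come from the support $\tau$-tilting pairs. Two such pairs are mutations of each other if and only if their cones share a facet.
\item The modules $P^0$ and $P^1\oplus P$ have no common summand. Hence each $\sigma(U)$ lies in a closed orthant, and $\dim U^\pm\leq c\|g(U)\|$ for a constant $c$ depending only on $A$.
\item There is a bijection $U\mapsto U^\dagger$ onto the $\tau$-rigid pairs of $A^{\mathrm{op}}$ with $g(U^\dagger)=-g(U)$ and $(U^\dagger)^\pm=\Hom_k(U^\mp,k)$.
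\end{itemize}

A vector is \emph{rigid} if it lies in some $\sigma(U)$. The interiors of the maximal cones are the \emph{chambers}, and we identify them with the vertices of $\mh(A)$. The chambers of $A$ and $0$ are the open positive and negative orthants.

\begin{theorem}[Plamondon--Yurikusa \cite{PY}]\label{t:dense}
If $A$ is tame, then the union of the chambers is dense in $\R^n$.
\end{theorem}

Let $\theta=\sum_j m_jg(U_j)\in\sigma(U)$, where the $U_j$ are the indecomposable summands of a basic pair $U$. For every module $X$ we have
\begin{equation}\label{e:trop}
\begin{aligned}
\sum_jm_j\hom(U_j^+,X)&=\max_{Y\subseteq X}\theta(Y),\\
\sum_jm_j\hom(X,U_j^-)&=\max_{X\twoheadrightarrow Y}\bigl(-\theta(Y)\bigr).
\end{aligned}
\end{equation}
Indeed, \eqref{e:AR} bounds each $\theta(Y)$ in the first line by the left hand side, with equality when $Y$ is the trace of $U^+$ in $X$. The second line is dual. The right hand sides are tropical $F$-polynomials in the sense of Fei \cite{F}.

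Define $d^\pm\colon\R^n\to\R_{\geq0}^n$ by
\[
d_i^+(\theta)=\max_{Y\subseteq I_i}\theta(Y),\qquad d_i^-(\theta)=\max_{P_i\twoheadrightarrow Y}\bigl(-\theta(Y)\bigr).
\]
These functions are convex, positively homogeneous and piecewise linear, with finitely many integral pieces. They satisfy $\theta_i\leq d_i^+(\theta)$ and $-\theta_i\leq d_i^-(\theta)$. For $\theta\in\sigma(U)$ as above, \eqref{e:trop} gives $d^\pm(\theta)=\sum_jm_j\dimv U_j^\pm$. So by \eqref{e:AR},
\begin{equation}\label{e:quad}
\pm\,\theta\cdot d^\pm(\theta)=\sum_{j,l}m_jm_l\hom(U_j^\pm,U_l^\pm).
\end{equation}

For rigid vectors $\theta=\sum_jm_jg(U_j)\in\sigma(U)$ and $\zeta=\sum_lm'_lg(V_l)\in\sigma(V)$, put
\[
E(\theta,\zeta)=\sum_{j,l}m_jm'_l\hom(V_l^+,U_j^-).
\]
This is the $E$-invariant of \cite{DF}. By \eqref{e:trop}, it is Lipschitz in $\zeta$ with constant $c\|\theta\|$, and Lipschitz in $\theta$ with constant $c\|\zeta\|$. For tame $A$ it therefore extends to a continuous function on $\R^n\times\R^n$, positively homogeneous in each variable.

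\subsection{The purely non-rigid region}

The results of this subsection are essentially due to Asai and Iyama \cite{As1,As2}. We include short proofs in the form we need.

Let $V$ be an indecomposable $\tau$-rigid pair. By \eqref{e:AR}, $g(V)$ is positive on the nonzero quotients of $V^+$ and negative on the nonzero submodules of $V^-$. Letting $Y$ run through all these modules, put
\[
\mu_V(\theta)=\min_Y\frac{\theta(Y)}{g(V)(Y)},\qquad m_V=\max(\mu_V,0),\qquad N_V=\{\theta\mid\mu_V(\theta)>0\}.
\]
The function $\mu_V$ is continuous, concave and positively homogeneous. It satisfies $\mu_V(\theta+s\,g(V))=\mu_V(\theta)+s$ for $s\in\R$.

\begin{lemma}\label{l:mu}
Let $T$ be a basic support $\tau$-tilting pair.
\begin{enumerate}
\item[(a)] If $V$ is not a summand of $T$, then $\mu_V\leq0$ on $\sigma(T)$.
\item[(b)] If $V$ is a summand of $T$, let $a_V(\theta)$ be the coefficient of $g(V)$ in the expansion of $\theta$ in the basis given by $T$. Then $\mu_V=a_V$ on $\sigma(T)$, and $\mu_V\leq a_V$ on $\R^n$.
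\end{enumerate}
In particular, the chambers meeting the open set $N_V$ are exactly those of $\F_V$.
\end{lemma}

\begin{proof}
Let $\theta$ be in the chamber of $T$. By \eqref{e:AR}, $\theta$ is positive on the nonzero objects of $\Fac T^+$ and negative on those of $\Sub T^-$. So $\mu_V(\theta)>0$ if $V$ is a summand of $T$. Otherwise there is a nonzero map $V^+\to T^-$ or $T^+\to V^-$, and its image shows that $\mu_V(\theta)<0$. This gives (a).

In case (b), the facet of $\sigma(T)$ opposite to $g(V)$ also lies in the cone of the mutation of $T$ at $V$. Thus $\mu_V$ vanishes on this facet, and $\mu_V=a_V$ on $\sigma(T)$. A concave function that agrees with a linear function on an open set is bounded above by it everywhere.
\end{proof}

\begin{definition}\label{d:R0}
The \emph{purely non-rigid region} is the closed cone
\[
R_0=R_0(A)=\{\theta\in\R^n\mid m_V(\theta)=0\text{ for all indecomposable }V\}.
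\]
We denote by $\Gamma=\Gamma(A)$ the set of finite sums of elements of $R_0$.
\end{definition}

By Lemma \ref{l:mu}, the only rigid vector in $R_0$ is $0$.

\begin{lemma}\label{l:decomp}
Let $A$ be tame and $\theta\in\R^n$.
\begin{enumerate}
\item[(a)] The $V$ with $m_V(\theta)>0$ are pairwise compatible, and there is $\eta\in R_0$ with
\[
\theta=\sum_Vm_V(\theta)g(V)+\eta,\qquad d^\pm(\theta)=\sum_Vm_V(\theta)\dimv V^\pm+d^\pm(\eta).
\]
\item[(b)] For every indecomposable $V$, we have $\pm\theta\cdot d^\pm(\theta)\geq m_V(\theta)^2\hom(V^\pm,V^\pm)$.
\item[(c)] If rigid vectors $\theta_t$ converge to a point of $R_0$, then $\sum_Vm_V(\theta_t)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose rigid $\theta_t\in\sigma(T_t)$ converging to $\theta$. Each $V$ with $m_V(\theta)>0$ is a summand of $T_t$ for large $t$. So there are at most $n$ such $V$, and they are compatible. Deleting their terms from the expansion of $\theta_t$ gives vectors $\eta_t\in\sigma(T_t)$ that converge to some $\eta$, and $m_{V'}(\eta_t)\to0$ for every $V'$. This proves (a), because $d^\pm$ is linear on $\sigma(T_t)$. Part (b) follows from \eqref{e:quad} by continuity.

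For (c), note that $\sum_Vm_V(\theta_t)\|g(V)\|=\|\theta_t\|$. Given $r>0$, the $V$ with $\|g(V)\|>r$ contribute at most $\|\theta_t\|/r$ to $\sum_Vm_V(\theta_t)$. There are only finitely many other $V$, and for each of them $m_V(\theta_t)\to0$.
\end{proof}

\section{Asymptotic $\tau$-invariance for tame algebras}\label{s:invariance}

Throughout this section $A$ is tame.

\subsection{Two estimates}

We use the inequality $\dim\Ext^1(X,Y)\leq\hom(Y,\tau X)$, which follows from the Auslander--Reiten formula. The point of the first estimate is that the bound does not depend on $M$.

\begin{lemma}\label{l:bounded}
Let $M$ be an indecomposable module and $N$ a module of dimension $v$. If $\Hom(N,\tau M)=0$, then $\hom(N,M)\leq24v^2$.
\end{lemma}

\begin{proof}
Suppose that $\hom(N,M)>24v^2$. We construct a five-subspace problem inside $\mod A$.

Since $\End(M)$ is local with residue field $k$, there is a complete flag of vector subspaces $0=F_0\subset F_1\subset\dots\subset F_s=M$ that is stable under $\End(M)$. For a subspace $L\subseteq M$, let
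\[
\lambda(L)=\{i\mid L\cap F_i\neq L\cap F_{i-1}\}.
\]
This set has $\dim L$ elements. Let $J$ be the set of indices $i$ for which there is $f_i\in\Hom(N,M)$ whose image $L_i$ lies in $F_i$ but not in $F_{i-1}$. Filtering $\Hom(N,M)$ by the flag gives $\hom(N,M)\leq v|J|$. Hence $|J|>24v\geq20v+4$.

We claim that there is a five-element subset $J_0\subseteq J$ such that
\begin{equation}\label{e:free}
i\notin\lambda\Bigl(\sum_{j\in J_0\setminus\{i\}}L_j\Bigr)\qquad\text{for all }i\in J_0.
\end{equation}
This is the usual free set argument for set mappings. A five-element set violating \eqref{e:free} is obtained from a four-element set by adding one of at most $4v$ indices. So there are at most $4v\binom{|J|}{4}<\binom{|J|}{5}$ such sets.

Fix $r\geq1$, and let $Z$ be the variety of tuples $W=(W_i)_{i\in J_0}$ of $r$-dimensional subspaces of $k^{2r}$. It has dimension $5r^2$. Put $X=M\otimes k^{2r}$ and
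\[
K_W=\sum_{i\in J_0}L_i\otimes W_i\subseteq X.
\]
Then $K_W$ is a submodule belonging to $\Fac N$. For a subspace $K\subseteq X$, let $\gr_iK$ be the image of $K\cap(F_i\otimes k^{2r})$ in $(F_i/F_{i-1})\otimes k^{2r}\cong k^{2r}$. We claim that
\begin{equation}\label{e:gr}
\gr_iK_W=W_i\qquad\text{for }i\in J_0.
\end{equation}
The inclusion $\supseteq$ is clear. Conversely, write an element of $K_W\cap(F_i\otimes k^{2r})$ as $y+z$, with $y\in L_i\otimes W_i$ and $z\in(\sum_{j\in J_0\setminus\{i\}}L_j)\otimes k^{2r}$. Then $z\in F_i\otimes k^{2r}$, so $z\in F_{i-1}\otimes k^{2r}$ by \eqref{e:free}. This proves \eqref{e:gr}.

Since $\Hom(K_W,\tau M)=0$, we have $\Ext^1(M,K_W)=0$. Thus $X\to X/K_W$ is a right $\add M$-approximation. Two such approximations of a module that have the same source differ by an automorphism of the source, by the existence of minimal approximations and the Krull--Schmidt theorem. So if $X/K_W\cong X/K_{W'}$, then $K_{W'}=\varphi(K_W)$ for some $\varphi\in\GL_{2r}(\End(M))$.

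The map $\varphi$ preserves each $F_i\otimes k^{2r}$, and it acts on all the successive quotients by the same matrix $\bar\varphi\in\GL_{2r}(k)$. By \eqref{e:gr}, $W'=\bar\varphi W$. Each isomorphism class therefore occurs on a subset of $Z$ of dimension at most $4r^2$. Lemma \ref{l:count} gives $5r^2\leq4r^2+2r\dim M$, which is false for large $r$.
\end{proof}

\begin{lemma}\label{l:estimate}
For all modules $X$ and $N$ and every integer $r\geq1$,
\[
\hom(N,X)\leq\hom(N,\tau X)+\frac{\hom(X,X)+\dim X}{r}+r(\dim N)^2.
\]
\end{lemma}

\begin{proof}
Put $v=\dim N$, $Z=\Hom(N^r,X)$ and $K_z=\operatorname{im}z$. Fix $z\in Z$ and let $Y=X/K_z$. Then
\[
\hom(X,Y)\leq\hom(X,X)+\dim\Ext^1(X,K_z)\leq\hom(X,X)+r\hom(N,\tau X).
\]
If $X/K_{z'}\cong Y$, then $qz'=0$ for some surjection $q\colon X\to Y$. The kernel of such a $q$ has dimension at most $rv$. So for a given $q$, the solutions $z'$ form a vector space of dimension at most $r^2v^2$. Now apply Lemma \ref{l:count} with $f=\hom(X,X)+r\hom(N,\tau X)+r^2v^2$, and divide by $r$.
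\end{proof}

\subsection{The purely non-rigid region of a tame algebra}

\begin{theorem}\label{t:inv}
Let $\eta\in R_0$. Then $d^+(\eta)=d^-(\eta)$. Writing $d(\eta)$ for this vector, we have
\[
\zeta\cdot d(\eta)=E(\eta,\zeta)-E(\zeta,\eta)\qquad\text{for all }\zeta\in\R^n.
\]
\end{theorem}

\begin{proof}
Choose rational points $\theta_t$ of chambers with $\theta_t\to\eta$. Choose integers $l_t\to\infty$ such that $l_t\theta_t=g(U_t)$ for a $\tau$-rigid pair $U_t$, not necessarily basic. Put $X_t=U_t^+$, so that $\dimv X_t=l_td^+(\theta_t)$. By Lemma \ref{l:decomp}(c), the number of indecomposable summands of $X_t$, counted with multiplicity, is $o(l_t)$.

\smallskip
\noindent{\bf Step 1: $\hom(X_t,X_t)=o(l_t^2)$.}
Let $\zeta$ lie in the chamber of a pair $T$, and assume that every coordinate of $\eta-\zeta$ is positive. For large $t$ the same holds for $\theta_t-\zeta$. Then $\Hom(T^+,U_t^-)=0$, because the image $Y$ of a nonzero map would satisfy $0\leq\zeta(Y)<\theta_t(Y)\leq0$.

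So Lemma \ref{l:bounded} applies to $N=T^+$ and each indecomposable summand of $X_t$. It gives $\hom(T^+,X_t)=o(l_t)$. By \eqref{e:AR}, $\zeta(X_t)$ is at most a constant multiple of this number. Hence $\zeta\cdot d^+(\eta)\leq0$. By Theorem \ref{t:dense} we may let $\zeta$ tend to $\eta$, so $\eta\cdot d^+(\eta)\leq0$. Since $\hom(X_t,X_t)=l_t^2\,\theta_t\cdot d^+(\theta_t)$ by \eqref{e:quad}, the claim follows.

\smallskip
\noindent{\bf Step 2: an inequality.}
Let $V$ be a $\tau$-rigid pair and $\zeta=g(V)$. By \eqref{e:AR} and the definition of $E$,
\[
\hom(V^+,X_t)=l_t\bigl(\zeta\cdot d^+(\theta_t)+E(\zeta,\theta_t)\bigr),\qquad
\hom(V^+,\tau X_t)\leq l_tE(\theta_t,\zeta).
\]
Fix $\varepsilon>0$ and apply Lemma \ref{l:estimate} with $N=V^+$, $X=X_t$ and $r=\lceil\varepsilon l_t\rceil$. Divide by $l_t$ and let $t\to\infty$. By Step 1,
\[
\zeta\cdot d^+(\eta)+E(\zeta,\eta)\leq E(\eta,\zeta)+\varepsilon(\dim V^+)^2.
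\]
Now let $\varepsilon\to0$. By homogeneity and density, we obtain
\[
\zeta\cdot d^+(\eta)\leq E(\eta,\zeta)-E(\zeta,\eta)\qquad\text{for all }\zeta\in\R^n.
\]

\smallskip
\noindent{\bf Step 3: duality.}
The algebra $A^{\mathrm{op}}$ is tame. The bijection $U\mapsto U^\dagger$ gives $R_0(A^{\mathrm{op}})=-R_0(A)$, $d^+_{\mathrm{op}}(-\theta)=d^-(\theta)$ and $E_{\mathrm{op}}(-\theta,-\zeta)=E(\zeta,\theta)$. Applying Step 2 to $A^{\mathrm{op}}$, $-\eta$ and $-\zeta$, and combining the two inequalities, we get
\[
\zeta\cdot d^+(\eta)\leq E(\eta,\zeta)-E(\zeta,\eta)\leq\zeta\cdot d^-(\eta)\qquad\text{for all }\zeta\in\R^n.
\]
The outer terms are linear in $\zeta$, so they are equal.
\end{proof}

Two immediate consequences will be used repeatedly. For $\eta,\eta'\in R_0$ and all $i$,
\begin{gather}
\eta\cdot d(\eta')=-\eta'\cdot d(\eta),\label{e:skew}\\
|\eta_i|\leq d_i(\eta).\label{e:abs}
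\end{gather}

\begin{proof}[Proof of Theorem \ref{t:2}]
The equations state that $d^+(\theta)=d^-(\theta)$. They hold on $R_0$ by Theorem \ref{t:inv}. Conversely, suppose that they hold for $\theta$. Adding the two inequalities of Lemma \ref{l:decomp}(b) gives $m_V(\theta)=0$ for every $V$, since $V^+\oplus V^-\neq0$. The functions $d_i^\pm$ have finitely many integral linear pieces, so $R_0$ is a finite union of rational polyhedral cones.

If $A$ is $\tau$-tilting infinite, then some real vector is not rigid \cite[Theorem 4.7]{As1}. By Lemma \ref{l:decomp}(a), $R_0\neq\{0\}$. Hence $R_0$ contains a nonzero lattice point, and this point is not rigid.
\end{proof}

In particular, $\Gamma$ is a rational polyhedral cone.

\section{Proofs of the main results}\label{s:proofs}

We use the notation of Appendix \ref{s:reduction}. For a basic $\tau$-rigid pair $U$, the reduced algebra is $A_U$, and $\mod A_U$ is identified with a wide subcategory $\W(U)$ of $\mod A$. A block $B$ of $A_U$ determines a subcategory $\W_B\subseteq\W(U)$. The dimension vectors of its objects span a subspace $K_B\subseteq\R^n$.

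\subsection{Bisected algebras}

\begin{definition}
A connected tame algebra $B$ is \emph{bisected} if there is $w\in\Z_{>0}^{|B|}$ such that $\Gamma(B)=w^\perp$, no chamber meets $w^\perp$, and the chambers on the two sides of $w^\perp$ form two distinct components of $\mh(B)$.
\end{definition}

The graph of a local algebra is a single edge, so a bisected algebra has at least two simple modules. The next lemma is the only place where the connectedness of $A$ enters the argument.

\begin{lemma}\label{l:block}
Let $A$ be connected and tame, $U\neq0$ a basic $\tau$-rigid pair and $B$ a bisected block of $A_U$. Then there are $\eta_1,\dots,\eta_r\in R_0(A)$ such that
\[
0\neq\sum_j\eta_j\in\sigma(U)\qquad\text{and}\qquad 0\neq\sum_jd(\eta_j)\in K_B.
\]
\end{lemma}

\begin{proof}
Since $\Gamma(B)=w^\perp$ is a linear space, there are $\bar\eta_1,\dots,\bar\eta_r\in R_0(B)$ that span $w^\perp$ and have sum $0$. As $w$ is strictly positive and $|B|\geq2$, every coordinate is nonzero on some $\bar\eta_j$. Let $\eta_j\in R_0(A)$ be the lifts given by Lemma \ref{l:lift}. Then $\sum_jd(\eta_j)$ lies in $K_B$, and it is nonzero by \eqref{e:abs}.

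Put $x=\sum_j\eta_j$. It lies in the kernel of the projection $\pi$ of Proposition \ref{p:red}, so $x=\sum_ia_ig(U_i)$, where the $U_i$ are the indecomposable summands of $U$. By Lemma \ref{l:mu}(b) and concavity,
\[
a_i\geq\mu_{U_i}(x)\geq\sum_j\mu_{U_i}(\eta_j)=0.
\]
Thus $x\in\sigma(U)$.

Suppose that $x=0$. Each $\eta_j$ is nonnegative on $\Fac U^+$ and nonpositive on $\Sub U^-$, so each $\eta_j$ vanishes on both classes.

We first show that every simple object $S$ of $\W_B$ is a simple $A$-module. Assume that $0\neq Y\subsetneq S$ is a submodule. The torsion part of $Y$ for the torsion pair $({}^\perp U^-,\Sub U^-)$ belongs to $\W(U)$ and is a proper subobject of $S$. So it is zero, and $Y\in\Sub U^-$. Dually, $S/Y\in\Fac U^+$. Then $\eta_j(S)=0$ for all $j$. This is impossible, since $\eta_j(S)$ is the coordinate of $\bar\eta_j$ at $S$.

So the simple objects of $\W_B$ are the $S_i$ with $i$ in some nonempty proper subset $J$ of $\{1,\dots,n\}$. All $d(\eta_j)$ are supported on $J$, and by \eqref{e:abs} so are all $\eta_j$. Let $i\in J$ and $l\notin J$. There are indices $j,j'$ with $\eta_j(S_i)>0>\eta_{j'}(S_i)$.

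A uniserial module $Y$ of length two with top $S_i$ and socle $S_l$ would embed in $I_l$. It would give $0<\eta_j(Y)\leq d_l^+(\eta_j)=0$. One with top $S_l$ and socle $S_i$ would be a quotient of $P_l$. It would give $0<-\eta_{j'}(Y)\leq d_l^-(\eta_{j'})=0$. Hence the quiver of $A$ has no arrow between $J$ and its complement, contrary to the connectedness of $A$.
\end{proof}

\subsection{The components}

The following statement contains Theorem \ref{t:1}.

\begin{theorem}\label{t:dichotomy}
Let $A$ be a connected tame algebra. If $\mh(A)$ is disconnected, then $A$ is bisected.
\end{theorem}

\begin{proof}
We use induction on $n$. Assume that $\mh(A)$ is disconnected, so that $n\geq2$.

Let $\Theta$ be the set of $\theta\in\R^n$ such that every neighbourhood of $\theta$ meets chambers from two different components of $\mh(A)$. This set is closed and meets no chamber. By Theorem \ref{t:dense}, each point outside $\Theta$ determines a unique component, and this assignment is locally constant on $\R^n\setminus\Theta$. In particular, $\R^n\setminus\Theta$ is disconnected.

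Let $V$ be an indecomposable $\tau$-rigid pair with $N_V\cap\Theta\neq\emptyset$. By Lemma \ref{l:mu}, the face $\F_V$ is disconnected. This face is the Cartesian product of the graphs of the blocks of $A_V$, which are tame (Proposition \ref{p:red} and Lemma \ref{l:tame}). By induction, $A_V$ has a bisected block. Lemma \ref{l:block} then gives $g(V)\in\Gamma$. Applying this to the decomposition in Lemma \ref{l:decomp}(a) of a point of $\Theta$, we obtain
\[
\Theta\subseteq\Gamma.
\]

\noindent{\bf Case 1: $\Gamma$ lies in a hyperplane $H$.}
A proper subset of $H$ does not disconnect $\R^n$, so $\Theta=\Gamma=H$. The chambers on the two sides of $H$ therefore form the two components of $\mh(A)$.

Since $\Gamma$ is rational and misses the open positive orthant, $H=w^\perp$ with $w\in\Z_{\geq0}^n$. Suppose that $w_i=0$. Then $[P_i]=\sum_j\eta_j$ with $\eta_j\in R_0$, and \eqref{e:skew} gives
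\[
\sum_jd_i(\eta_j)=\sum_{j,j'}\eta_{j'}\cdot d(\eta_j)=0.
\]
By \eqref{e:abs}, the $i$-th coordinate of every $\eta_j$ vanishes, which is absurd. So $w$ is strictly positive, and $A$ is bisected.

\smallskip
\noindent{\bf Case 2: $\Gamma$ has nonempty interior.}
We derive a contradiction. Here $R_0$ contains a basis of $\R^n$. By \eqref{e:skew}, there is a skew-symmetric matrix $\Phi$ with $d(\eta)=\Phi\eta$ for all $\eta\in R_0$. Put $\ell(\theta)=\one\cdot\Phi\theta$, so that $\ell(\one)=0$. By \eqref{e:abs} and the subadditivity of $d^\pm$,
\begin{equation}\label{e:ell}
\|\theta\|\leq\ell(\theta)\quad\text{and}\quad\one\cdot d^\pm(\theta)\leq\ell(\theta)\qquad\text{for }\theta\in\Gamma.
\end{equation}
In particular, $\Gamma$ contains no line.

\smallskip
\emph{Claim 1. For $\eta\in R_0$, the line $\eta+\R\one$ meets $\Gamma$ only in $\eta$.}

For $\eta=0$ this follows from \eqref{e:ell}. Let $\eta\neq0$. The function $h(s)=\one\cdot d^+(\eta+s\one)$ is convex and vanishes for $s\ll0$, and $h(0)=\ell(\eta)>0$. So for $s>0$ we have $h(s)>h(0)=\ell(\eta+s\one)$. Thus $\eta+s\one\notin\Gamma$ by \eqref{e:ell}. For $s<0$, use $d^-$ in the same way.

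\smallskip
\emph{Claim 2. If $\theta\in\Theta\setminus R_0$, then $n\geq3$, and near $\theta$ the set $\Theta$ coincides with a linear hyperplane not containing $\one$.}

Choose $V$ with $\theta\in N_V$. As shown above, $A_V$ has a bisected block $B$, so $n\geq3$. By Lemma \ref{l:block}, $\Phi g(V)$ is a nonzero vector in $K_B$. The subspaces $K_B$ of distinct blocks meet only in $0$, so $B$ is the only bisected block of $A_V$.

Therefore $\F_V$ has exactly two components. Their chambers lie on the two sides of the hyperplane
\[
L=\Bigl\{\zeta\Bigm|\sum_Sw_S\,\zeta(S)=0\Bigr\},
\]
where $S$ runs through the simple objects of $\W_B$ and $w$ is the positive vector attached to $B$. Clearly $\one\notin L$. Since $N_V$ meets $\Theta$, the two components of $\F_V$ lie in different components of $\mh(A)$. By density, $\Theta\cap N_V=L\cap N_V$. This proves Claim 2.

\smallskip
The set $\R^n\setminus\Gamma$ is connected and disjoint from $\Theta$. So all chambers meeting it belong to one component. Take a point $\theta_0$ in a chamber of another component. It lies in the interior of $\Gamma$. By \eqref{e:ell}, the line $\theta_0+\R\one$ leaves $\Gamma$ in both directions. Hence it meets $\Theta$ in points $\theta^+$ and $\theta^-$ on opposite sides of $\theta_0$. By Claim 1 these points are not in $R_0$. So $n\geq3$, and Claim 2 provides hyperplanes $L^\pm$ through $\theta^\pm$.

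Let $p\colon\R^n\to\R^n/\R\one$ be the projection, and let $s^\pm$ be its linear sections with images $L^\pm$. By \eqref{e:ell}, $p(\Gamma)$ is a polyhedral cone containing no line. Its interior $G$ is the image of the interior of $\Gamma$, so $G\cap p(R_0)=\emptyset$ by Claim 1.

Let $G'$ be the set of $y\in G$ such that $\Theta$ coincides with $L^+$ near $s^+(y)$. It is open and contains $p(\theta_0)$. If $y$ is in the closure of $G'$, then $s^+(y)\in\Theta$. If moreover $s^+(y)\notin R_0$, then $\Theta$ coincides with a hyperplane near $s^+(y)$ by Claim 2. That hyperplane contains a nonempty open subset of $L^+$, so it is $L^+$.

This observation shows first that $G'$ is closed in $G$, so that $G'=G$. It shows next that $s^+(y)\in R_0$ for every $y\in\partial G$. Indeed, otherwise $p(\Theta)\subseteq p(\Gamma)$ would contain a neighbourhood of $y$. The same reasoning applies to $s^-$. By Claim 1, $s^+=s^-$ on $\partial G$.

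In dimension $n-1\geq2$, the boundary of a full-dimensional polyhedral cone containing no line spans the whole space. Hence $s^+=s^-$. This contradicts $\theta^+\neq\theta^-$.
\end{proof}

\subsection{Criteria for connectedness}

\begin{proposition}\label{p:convex}
Let $A$ be connected and tame, and suppose that $R_0$ is convex. Then $\F_U$ is connected for every $U\neq0$. Moreover, $\mh(A)$ is disconnected if and only if $n\geq2$ and $R_0$ is a hyperplane.
\end{proposition}

\begin{proof}
Here $\Gamma=R_0$ contains no nonzero rigid vector. By Lemma \ref{l:block}, no $A_U$ with $U\neq0$ has a bisected block. Theorem \ref{t:dichotomy} now gives the first assertion and the ``only if'' part.

Conversely, let $n\geq2$ and suppose that some hyperplane contains no nonzero rigid vector. Adjacent maximal cones share a nonzero vector, so they lie on the same side of the hyperplane. The cones of $A$ and $0$ lie on opposite sides, so $\mh(A)$ is disconnected.
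\end{proof}

\begin{proof}[Proof of Corollary \ref{c:criteria}]
(a) If $\Hom(P_i,P_j)=0$, then $(P_j,P_i)$ is a $\tau$-rigid pair. The cone of any completion contains both $[P_j]$ and $-[P_i]$. This excludes case (2) of Theorem \ref{t:1}.

(b) For an indecomposable pair $V$, the vector $\dimv V^+-C_Ag(V)$ equals $\dimv\Omega^2M$ if $V=(M,0)$, and equals $\dimv P$ if $V=(0,P)$. So it is nonnegative and bounded independently of $V$. By density and Lemma \ref{l:decomp}(c), we get $d^+(\theta)\geq C_A\theta$ for all $\theta$, and $d(\eta)=C_A\eta$ for $\eta\in R_0$.

Let $\theta\in\Gamma$. Subadditivity gives $d^+(\theta)=C_A\theta$, and then \eqref{e:skew} gives $\theta\cdot d^+(\theta)=0$. By Lemma \ref{l:decomp}(b), $V^+=0$ whenever $m_V(\theta)>0$. By Lemma \ref{l:decomp}(a), $\theta=\eta-q$ with $\eta\in R_0$, $q\in\R_{\geq0}^n$ and $d^+(\theta)=d(\eta)$. Hence $C_Aq=0$, so $q=0$.

Thus $R_0=\Gamma$ is convex. It contains no line, because $\|\eta\|\leq\one\cdot C_A\eta$ on $R_0$ by \eqref{e:abs}. Now apply Proposition \ref{p:convex}.

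(c) The functor $\nu$ is exact and preserves dimension vectors. For $U=(M,P)$, the exact sequence
\[
0\to U^-\to\nu(P^1\oplus P)\to\nu P^0\to\nu M\to0
\]
gives $\dimv U^+-\dimv U^-=C_Ag(U)$. By density, $d^+-d^-=C_A$ on $\R^n$. So $R_0=\ker C_A$ by Theorem \ref{t:2}, and Proposition \ref{p:convex} applies.
\end{proof}

\begin{remark}\label{r:gentle}
A gentle algebra is tame, and its indecomposable $\tau$-rigid modules are string modules \cite{BR}. The syzygy of a string module is the direct sum of one indecomposable projective for each interior deep of the string, and of at most two uniserial modules coming from its ends. So $\dim\Omega^2M$ is bounded. Applying Corollary \ref{c:criteria}(b) to each block gives the two theorems of \cite{FGLZ} on gentle algebras.
\end{remark}

\begin{remark}
For tame $A$, the convex open sets $N_V$ cover $\R^n\setminus R_0$. By Lemma \ref{l:mu} and density, their nerve is the simplicial complex $\Delta(A)$ of $\tau$-rigid pairs. Hence $\Delta(A)$ is homotopy equivalent to $\R^n\setminus R_0$; a convex cover is used in the same way in \cite{HL}. It follows that $\Delta(A)\simeq S^{\rank C_A-1}$ for every tame weakly symmetric algebra. It also follows that $\Delta(A)$ is contractible for every $\tau$-tilting infinite algebra as in Corollary \ref{c:criteria}(b), since $R_0$ is then a nonzero convex cone containing no line.
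\end{remark}

\subsection{Examples}

We use two standard facts. A two-term presilting complex remains presilting after tensoring with a factor algebra, so rigid vectors stay rigid. Also, the differential of such a complex has a dense orbit in its $\Hom$-space under the automorphism groups of its terms \cite{DF}.

\begin{example}\label{e:two}
Suppose that the quiver of $B$ has two vertices and at least two arrows in each direction. Passing to the two Kronecker factor algebras shows that neither $(1,-1)$ nor $(-1,1)$ is rigid. As in the proof of Proposition \ref{p:convex}, $\mh(B)$ is disconnected. If the quiver has exactly these four arrows and $B$ has radical square zero, then $B$ is a string algebra. So case (2) of Theorem \ref{t:1} occurs. Examples of this type are known, cf.\ \cite{DIJ,T}.
\end{example}

\begin{example}\label{e:face}
Let $A$ be the string algebra with arrows
\[
c\colon1\to2,\quad a\colon2\to3,\quad b\colon3\to1,\quad\alpha\colon1\to3,\quad\beta\colon3\to2,
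\]
in which the only nonzero paths of length at least two are $ca$ and $bc$. There is no nonzero path from $2$ to $1$, so $\mh(A)$ is connected by Corollary \ref{c:criteria}(a).

The space $\Hom(P_2,P_1)$ is spanned by $c$, so $U=(P_1/cA,0)$ is a $\tau$-rigid pair. The category $\W(U)$ consists of the modules on which $c$ acts bijectively. Its simple objects are $S_3$ and the indecomposable module $S'$ of dimension vector $(1,1,0)$. Consider the modules of dimension vector $(1,1,1)$ with $c=1$. Those with $b=\beta=0$ show that $\dim\Ext^1(S',S_3)\geq2$. Those with $a=\alpha=0$ show that $\dim\Ext^1(S_3,S')\geq2$. By Example \ref{e:two}, $\F_U\cong\mh(A_U)$ is disconnected. Hence $A$ does not have the reachable-in-face property.
\end{example}

\begin{example}\label{e:wild}
Tameness cannot be omitted from Theorem \ref{t:1}. The following example is modelled on the gluing construction of \cite{AHIKM}. Let $R=k[x,y]/(x,y)^2$, with radical $\mathfrak m$, and put
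\[
X=(R\otimes_kR)/(\mathfrak m\otimes_k\mathfrak m),\qquad A=\begin{pmatrix}R&X\\0&R\end{pmatrix}.
\]
Since $\Hom(P_1,P_2)=0$, the pair $(P_2,P_1)$ is adjacent to both $A$ and $0$. The element $f=1\otimes1$ of $X=\Hom(P_2,P_1)$ satisfies $X=Rf+fR$. So $f$ defines a presilting complex, and $(1,-1)$ is rigid.

Suppose that $(1,-2)$ is rigid. Passing to the factor algebra $\left(\begin{smallmatrix}R&R\\0&k\end{smallmatrix}\right)$, we find that $R^\times\times\GL_2(k)$ has a dense orbit in $R^2$. But a general pair in $R^2$ spans a plane that meets $\mathfrak m$ in a line, and this line is a nonconstant invariant of the orbit. So $(1,-2)$ is not rigid. By symmetry, neither is $(2,-1)$.

The cones containing $(1,-1)$ lie between these two rays, and no sequence of mutations crosses either ray. Thus $\mh(A)$ is disconnected, although $A$ and $0$ are joined.
\end{example}

\appendix

\section{Reduction}\label{s:reduction}

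Let $U$ be a basic $\tau$-rigid pair with indecomposable summands $U_1,\dots,U_s$. Put
\[
\W(U)=\{X\in\mod A\mid\Hom(U^+,X)=0=\Hom(X,U^-)\}.
\]
We quote the reduction theory of \cite{J}, \cite[Section 4]{DIRRT} and \cite[Section 4]{As1}; see also \cite[Appendix A]{FGLZ}.

\begin{proposition}\label{p:red}
The category $\W(U)$ is a wide subcategory of $\mod A$. It is equivalent to $\mod A_U$ for a finite-dimensional algebra $A_U$ with $n-s$ simple modules. Moreover, the following hold.
\begin{enumerate}
\item[(a)] The linear map $\pi\colon\R^n\to\R^{n-s}$, $\theta\mapsto(\theta(S))_S$, where $S$ runs through the simple objects of $\W(U)$, is surjective. Its kernel is spanned by the $g(U_i)$.
\item[(b)] There is a bijection $V\mapsto\bar V$ from the indecomposable $\tau$-rigid pairs of $A$ that are compatible with $U$ and different from the $U_i$, to the indecomposable $\tau$-rigid pairs of $A_U$. It preserves and reflects compatibility, and $\pi(g(V))=g(\bar V)$.
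\end{enumerate}
In particular, $\F_U\cong\mh(A_U)$.
\end{proposition}

The graph $\mh(A_U)$ is the Cartesian product of the graphs $\mh(B)$ of the blocks $B$ of $A_U$. For such a block, let $\W_B\subseteq\W(U)$ be the subcategory corresponding to $\mod B$. Let $K_B\subseteq\R^n$ be the span of the dimension vectors of its objects. By (a), the sum of the $K_B$ is direct, and $\dim K_B=|B|$. We regard vectors for $B$ as vectors for $A_U$ by extending them by zero.

\begin{lemma}\label{l:tame}
If $A$ is tame, then every block $B$ of $A_U$ is tame.
\end{lemma}

\begin{proof}
The functor $\mod B\simeq\W_B\subseteq\mod A$ is exact and fully faithful. So it is given by tensoring with a finite-dimensional bimodule that is projective over $B$, and it preserves indecomposability and reflects isomorphism. If $B$ were wild, then $A$ would be wild as well.
\end{proof}

Parts (a) and (b) of the next lemma belong to the Asai--Iyama description of non-rigid vectors (cf.\ \cite{As2}). Part (c) depends on Theorem \ref{t:inv}.

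\begin{lemma}\label{l:lift}
Let $A$ be tame, $B$ a block of $A_U$ and $\bar\eta\in R_0(B)$. Then there is $\eta\in R_0(A)$ such that
\begin{enumerate}
\item[(a)] $\pi(\eta)=\bar\eta$ and $\mu_{U_i}(\eta)=0$ for all $i$;
\item[(b)] $\eta$ is nonnegative on $\Fac U^+$ and nonpositive on $\Sub U^-$;
\item[(c)] $d(\eta)\in K_B$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{l:tame} and Theorem \ref{t:dense}, there are rigid vectors $\bar\theta_t=\sum_{\bar V}m_{\bar V}(\bar\theta_t)g(\bar V)$ for $B$ that converge to $\bar\eta$. Put
\[
\theta_t=\sum_{\bar V}m_{\bar V}(\bar\theta_t)g(V).
\]
This vector is rigid, and the pairs $V$ occurring in it are compatible with $U$. We have $\pi(\theta_t)=\bar\theta_t$, and $\mu_{U_i}(\theta_t)=0$ by Lemma \ref{l:mu}.

The sequence $(\theta_t)$ is bounded. Otherwise a subsequence of $\theta_t/\|\theta_t\|$ converges to a nonzero vector $y=\sum_ia_ig(U_i)$ with $\mu_{U_i}(y)=0$ for all $i$. Lemma \ref{l:mu}(b) gives first $a_i\geq0$ for all $i$, and then $a_i=\mu_{U_i}(y)=0$, a contradiction.

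So we may assume that $\theta_t\to\eta$. Then (a) holds. By \eqref{e:AR}, each $\theta_t$ satisfies the inequalities in (b), and hence so does $\eta$. For any indecomposable $V$, the number $m_V(\theta_t)$ is either always $0$ or equal to $m_{\bar V}(\bar\theta_t)$, which tends to $0$. Thus $\eta\in R_0(A)$.

Finally, let $V'$ run through the $U_i$ and the pairs corresponding to the indecomposable projective modules of the other blocks of $A_U$. The vectors $g(V')$ are $n-|B|$ linearly independent vectors orthogonal to $K_B$. So they span $K_B^\perp$. Each $V'$ is compatible with all pairs occurring in $\theta_t$. By continuity, $E(\eta,g(V'))=0=E(g(V'),\eta)$. Theorem \ref{t:inv} gives $g(V')\cdot d(\eta)=0$, which proves (c).
\end{proof}

\end{document}
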